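\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Slice}{\operatorname{Slice}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Three slices and the Daugavet property]{A three-slice proof that the
diametral strong diameter 2 property implies the Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of V.~Kadets named in the title
(Proc. Amer. Math. Soc. \textbf{149} (2021)). It consists of the identity
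$x=u+(-u)+x$ and one application of the triangle inequality.
\end{abstract}

\maketitle

\section{Introduction}

In 1963 Daugavet \cite{Daug} found that every compact operator $T$ on
$C[0,1]$ satisfies
\begin{equation}\label{eq-DE}
\|\Id-T\|=1+\|T\|.
\end{equation}
Following \cite{KSSW}, one says that a Banach space $X$ has the
\emph{Daugavet property} when \eqref{eq-DE} is true for all bounded operators
$T\colon X\to X$ of rank one. The monograph \cite{KMRW} is devoted to these
spaces.

Throughout, $X$ is a non-zero real or complex Banach space, with closed unit
ball $B_X$ and unit sphere $S_X$. The \emph{slices} of $B_X$ are the
(non-empty) sets
\[
\Slice(x^*,\alpha)=\{z\in B_X\colon \Real x^*(z)>1-\alpha\},
\qquad x^*\in S_{X^*},\ \alpha>0.
\]
If $S$ is a slice, then so is $-S$, and every point of $S_X$ lies in some
slice. A \emph{convex combination of slices} is a set
$\lambda_1S_1+\dots+\lambda_nS_n$, where the $S_k$ are slices and the
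$\lambda_k$ are positive numbers with sum $1$. By
\cite[Lemmas 2.1 and 2.2]{KSSW}, the Daugavet property is equivalent to the
following condition.
\begin{enumerate}
\item[(D)] Whenever $x\in S_X$, $S$ is a slice of $B_X$ and $\eps>0$, some
$s\in S$ satisfies $\|x-s\|>2-\eps$.
\end{enumerate}

The diametral diameter two properties ask for distant points only in sets
that contain $x$. For slices, and for relatively weakly open subsets of the
ball, this leads to properties strictly weaker than (D); see
\cite{IvaKad,BLR}. For convex combinations of slices, Becerra Guerrero,
L\'opez-P\'erez and Rueda Zoca proposed the following notion.

\begin{definition}[{\cite[Definition 3.1]{BLR}, in the form used in \cite{Kad}}]
\label{def-DSD2P}
The space $X$ has the \emph{diametral strong diameter two property} (DSD2P)
if, whenever $C$ is a convex combination of slices of $B_X$, $z\in C$ and
$\delta>0$, some $y\in C$ satisfies $\|z-y\|>1+\|z\|-\delta$.
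\end{definition}

They showed that Daugavet spaces have the DSD2P \cite[Example 3.3]{BLR} and
asked about the converse, which was proved by Kadets \cite{Kad}. His argument
has four steps. The slice in (D) is first shrunk to a slice $S_1$ whose
elements have norm close to $1$. Next, $0$ is shown to be an interior point of
$\frac12S_1-\frac12S_1$, so that this set contains $rx$ for some small $r$
depending on $S_1$. The DSD2P is then applied at $rx$. Finally, a lemma on
quasi-codirected vectors converts the resulting estimate for
$\|rx-\frac12s\|$ into one for $\|x-s\|$. Mart\'in, Perreau and Rueda Zoca
\cite[Section 5]{MPR} later localized the theorem to individual points. These
two papers are the closest earlier work known to us; we have not compared our
argument with the text of \cite{KMRW}.

The purpose of this note is to remove the first, second and fourth steps. We
keep two ideas of Kadets: to pair a slice with its negative, and to apply the
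DSD2P at a multiple of $x$ inside the ball. What we add is a third slice,
which contains $x$. The average of the three slices contains $x/3$ for a purely
algebraic reason, so no interior point has to be found. Moreover, $x$ and $s$
now carry the same coefficient, so no rescaling lemma is needed, and neither
is a lower bound on $\|s\|$.

\section{The main result}

\begin{theorem}[Kadets \cite{Kad}]\label{thm-main}
Every Banach space with the DSD2P has the Daugavet property.
\end{theorem}

\begin{proof}
Let $x$, $S$ and $\eps$ be as in (D). Pick any $u\in S$ and any slice $S'$
containing $x$. Then
\[
\frac x3=\frac{u+(-u)+x}{3}\ \in\ \frac13S+\frac13(-S)+\frac13S'.
\]
The DSD2P, with $z=x/3$ and $\delta=\eps/3$, gives $s\in S$, $a\in-S$ and
$b\in S'$ such that $\|x-(s+a+b)\|>4-\eps$. Hence
\[
\|x-s\|\ge\|x-(s+a+b)\|-\|a\|-\|b\|>2-\eps. \qedhere
\]
\end{proof}

Like the proof in \cite{Kad}, the one above ends at the standard criterion
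(D). Even this criterion can be dispensed with: a change of weights leads from
Definition~\ref{def-DSD2P} directly to the operator identity.

\begin{remark}
Let $X$ have the DSD2P and let $T$ be a rank-one operator. Write
$Tz=x^*(z)v$ with $\|x^*\|=1$, and put $t=\|v\|=\|T\|>0$. For $\alpha>0$,
take $S=\Slice(x^*,\alpha)$, a point $u\in S$ and a slice $S'$ containing
$v/t$. Then
\[
\frac{v}{2+t}=\frac{u+(-u)+t\,(v/t)}{2+t}\ \in\ \frac{S+(-S)+tS'}{2+t}.
\]
The DSD2P, with $\delta=\alpha/(2+t)$, gives $s\in S$, $a\in-S$ and $b\in S'$
such that $\|v-(s+a+tb)\|>2+2t-\alpha$, and so $\|v-s\|>1+t-\alpha$. Since
$|1-x^*(s)|^2\le2-2\Real x^*(s)<2\alpha$, we get
\[
\|\Id-T\|\ge\|s-x^*(s)v\|\ge\|s-v\|-t\,|1-x^*(s)|>1+t-\alpha-t\sqrt{2\alpha}.
\]
Letting $\alpha\to0$ yields $\|\Id-T\|\ge1+\|T\|$. The reverse inequality
always holds, so \eqref{eq-DE} follows.
\end{remark}

\end{document}
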